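\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Thermal Enhancement of Neutralization with Dynamical Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutralization probability of an ion leaving a metal is derived in closed
form for a Newns-Anderson model in which the conduction electrons screen the
ion dynamically. The level is fixed and the coupling decays exponentially,
while the surface temperature, velocity, and level energy are arbitrary. For a
level above the Fermi energy, heating always enhances neutralization. Screening
lowers the temperature at which thermal capture takes over. It also makes the
velocity dependence non-monotonic, with the Saha-Langmuir law holding exactly
at one finite velocity. The independent-electron and two-state formulas are
recovered as limiting cases.
\end{abstract}
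\maketitle

The charge state of a scattered ion records how electrons tunnel while the
projectile-surface coupling is being switched off. Sosolik \emph{et al.}\
\cite{Sosolik} found that the neutralization probability, $P_0$, of Na$^+$ on
Cu(001) grows with the surface temperature, $T$, by up to a factor of three.
They reproduced the trend with a numerical independent-particle calculation.
For independent electrons, exact expressions for $P_0$ have long been known
\cite{Early,Brako}, and the same model now describes electron capture by
quantum dots \cite{Kashcheyevs}. For interacting electrons, the temperature
dependence has been calculated with particle-hole expansions \cite{Merino}, the
non-crossing approximation \cite{NCA}, and truncated equations of motion
\cite{Bonetto}. Exact wavefunctions have recently been built for Kondo models
with time-dependent coupling \cite{Pasnoori}. To our knowledge, however, no
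exact finite-temperature $P_0$ has been given for interacting electrons and an
exponentially decaying coupling.

This Letter gives such a result. It treats an interaction that is present for
every projectile, alkalis included: each tunneling event switches the potential
of the ion on or off and shakes up the Fermi sea. We obtain $P_0$ to all orders
in this interaction and in the tunneling, and we show that it increases with
$T$ at every velocity when the level lies above the Fermi energy. The
derivation takes one physical property from earlier work, the Fermi-liquid
behavior of the static model, which supplies the usual loss of memory of the
incoming charge state. We state below exactly where it enters.

With $\hbar=k_{\rm B}=1$ and $\beta=1/T$, the Hamiltonian is
\begin{equation}
H=\sum_k\epsilon_kc_k^\dagger c_k+\epsilon\,d^\dagger d
+V(t)\sum_k(c_k^\dagger d+d^\dagger c_k)
+d\,d^\dagger\sum_{kk'}U_{kk'}c_k^\dagger c_{k'} .
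\label{H}
\end{equation}
The last term is the potential of the ion. Without it, Eq.~(\ref{H}) is the
spinless Hamiltonian of Ref.~\cite{Sosolik}. The level energy $\epsilon$ is
measured from the Fermi energy, includes the static screening energy, and is
held constant. On the outgoing path $V\propto e^{-\kappa t}$, where
$\kappa=\alpha v_\perp/2$ if $V^2\propto e^{-\alpha z}$. We take the band to be
wide and the coupling near the surface to be strong. The potential then enters
only through the Fermi-edge exponent \cite{Edge}
\begin{equation}
2g=(1-\delta_0/\pi)^2+\sum_{j\ne0}(\delta_j/\pi)^2 ,
\end{equation}
where $\delta_j$ is the phase shift that the ion produces in channel $j$, and
$j=0$ is the tunneling channel. Independent electrons have $g=1/2$. We consider
$0<g<1/2$, which covers attractive screening concentrated in the tunneling
orbital. For example, complete screening by the two spin directions of that
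orbital channel gives $g=1/4$.

Our main result is
\begin{equation}
P_0=\frac12-\frac1\pi\int_0^\infty\!dx\,\frac{\sin\epsilon x}{x}\,C(x),
\qquad
C(x)=\exp\Big[-\!\int_0^\infty\!dk\,\nu(k)(1-\cos kx)\Big],
\label{main}
\end{equation}
where, with $y=\pi k/2\kappa$,
\begin{equation}
\nu(k)=\frac1k\left[\frac{e^{-(1-2g)y}}{\sinh y}
+\frac{2}{e^{\beta k}-1}\left(1-\frac{\sinh(1-2g)y}{\sinh y}\right)\right].
\label{nu}
\end{equation}
Since $P_0(-\epsilon)=1-P_0(\epsilon)$, we describe its consequences for
$\epsilon>0$. They involve two inverse temperatures set by the velocity,
\begin{equation}
\beta_c=\pi(1-g)/\kappa,\qquad \beta_*=\pi(1-2g)/\kappa .
\end{equation}

At every velocity, $P_0$ is a strictly increasing function of $T$. It starts
from a regularized incomplete beta function,
\begin{equation}
P_0(T\to0)=I_\zeta(1-g,1-g),\qquad \zeta=1/(1+e^{\pi\epsilon/\kappa}).
\label{zero}
\end{equation}
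For large $\epsilon$ there are two regimes. Below $T_c=1/\beta_c$ the capture
is driven by the motion, and $P_0\propto e^{-\beta_c\epsilon}$. The exponent is
$2(1-g)$ times the independent-electron one. Above $T_c$ the capture is
thermal, and
\begin{equation}
P_0\simeq\frac{\sin\pi g}{\sin(\pi g+\beta\kappa)}\,e^{-\beta\epsilon}.
\label{thermal}
\end{equation}
In this regime the thermal enhancement $P_0(T)/P_0(0)$ is proportional to
$e^{(\beta_c-\beta)\epsilon}$, so screening raises it exponentially. For
$\alpha=1$ and $v_\perp=0.003$ in atomic units, $T_c$ falls from about 300~K at
$g=1/2$ to about 200~K at $g=1/4$.

The velocity dependence is non-monotonic at every $T>0$. As $\kappa\to0$, $P_0$
tends to the Saha-Langmuir value $f=1/(1+e^{\beta\epsilon})$, and as
$\kappa\to\infty$ it tends to $1/2$. In between,
\begin{equation}
P_0<f,\quad P_0=f,\quad P_0>f
\qquad\text{for}\qquad
\kappa<\kappa_*,\quad\kappa=\kappa_*,\quad\kappa>\kappa_* ,
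\label{order}
\end{equation}
respectively, where $\kappa_*=\pi(1-2g)T$ is independent of $\epsilon$.
Independent electrons have $\kappa_*=0$, so for a fixed level the dip below $f$
is purely a many-body effect.

To derive these results we compare two projectiles, one of which leaves the
surface a time $s$ after the other. We first show that their evolution
operators obey an exchange relation. Thermal equilibrium of the metal turns
this relation into a difference equation in $s$, which we then solve. Finally,
we extract the properties listed above and compare them with calculations that
do not use the exchange relation.

Bosonization and a unitary transformation remove the potential from
Eq.~(\ref{H}) \cite{Edge}. In the interaction picture this leaves the Ohmic
two-state system \cite{Leggett},
\begin{equation}
H_I(t)=\lambda e^{-\kappa t}\,[\sigma^+W_-(t)+\sigma^-W_+(t)],
\qquad W_\pm(t)=e^{\mp i\epsilon t}:\!e^{\pm i\varphi(t)}\!:\,.
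\end{equation}
Here $\sigma^+$ fills the level, $\sigma^z=2n-1$ for occupancy $n$, and $W_\pm$
changes the number $N$ of metal electrons by $\pm1$. The free field $\varphi$
gives
$\langle W_+(t)W_-(0)\rangle=e^{-i\epsilon t}[\pi T/i\sinh\pi T(t-i0)]^{2g}$,
so there are no short-time divergences for $g<1/2$. Its commutator is
$[\varphi(t),\varphi(t')]=-2\pi ig\,{\rm sgn}(t-t')$. With $q=e^{i\pi g}$ and
$j,j'=\pm1$, this implies
\begin{equation}
W_j(t)W_{j'}(t')=q^{2jj'}\,W_{j'}(t')W_j(t),\qquad t>t' .
\label{braid}
\end{equation}

The exchange relation follows from an argument of Bazhanov, Lukyanov, and
Zamolodchikov \cite{BLZ}, which is unaffected by the factors $e^{-\kappa t}$
and $e^{\mp i\epsilon t}$. Let ${\cal U}(\lambda)$ be the evolution operator
from $t_0$ to $\infty$, and let $L(\lambda)={\cal U}(\lambda)q^{N\sigma^z}$.
Take two copies of the level, with couplings $\lambda$ and
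$\mu=\lambda e^{\kappa s}$ to the same metal. In $L^{(1)}(\lambda)L^{(2)}(\mu)$,
move $q^{N\sigma_1^z}$ to the right and put all vertices in time order with
Eq.~(\ref{braid}). A vertex $W_j(t)$ of copy 2 gains $q^{j\sigma_1^z(t_0)}$
from the first step and $q^{j[\sigma_1^z(t)-\sigma_1^z(t_0)]}$ from the second.
Therefore
\begin{equation}
L^{(1)}L^{(2)}={\cal T}\exp\Big[-i\!\int_{t_0}^\infty\!dt\,e^{-\kappa t}
(Y_-W_-+Y_+W_+)\Big]\,q^{N(\sigma_1^z+\sigma_2^z)},
\end{equation}
with $Y_\mp=\lambda\sigma_1^\pm+\mu q^{\mp\sigma_1^z}\sigma_2^\pm$. The
opposite order gives the same expression with
$Y'_\mp=\mu\sigma_2^\pm+\lambda q^{\mp\sigma_2^z}\sigma_1^\pm$. Define
\begin{equation}
a=\sinh(\kappa s+i\pi g),\qquad b=\sinh\kappa s,\qquad c=\sinh i\pi g ,
\end{equation}
and let $R$ act as $a$ on $|00\rangle$ and $|11\rangle$ and as
$\left(\begin{smallmatrix}b&c\\c&b\end{smallmatrix}\right)$ on
$|10\rangle,|01\rangle$. The conditions $RY_\mp=Y'_\mp R$ reduce to the
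identities $a=qb+e^{-\kappa s}c=q^{-1}b+e^{\kappa s}c$. Hence
\begin{equation}
R\,L^{(1)}(\lambda)L^{(2)}(\mu)=L^{(2)}(\mu)L^{(1)}(\lambda)\,R ,
\label{RLL}
\end{equation}
and $R/a$ is unitary for real $s$.

We now use the physical input \cite{Note}. At constant coupling the model has a
unique ground state and a single tunneling scale
$T_B\propto\lambda^{1/(1-g)}$. At energies $E\ll\max(T_B,|\epsilon|)$ it is a
local Fermi liquid, with corrections of order $E/\max(T_B,|\epsilon|)$
\cite{Bethe,Camacho,Lesage}. The level then has no dynamics of its own and
follows its ground-state occupancy $\bar n$. A slowly varying $\varphi$ is
equivalent to the replacement $\epsilon\to\epsilon-\dot\varphi$, so the
evolution in this regime is, up to a numerical phase,
\begin{equation}
\exp\Big[i\!\int dt\,\bar n(t)\,\dot\varphi(t)\Big].
\label{FL}
\end{equation}

Along the trajectory $T_B\propto e^{-\pi t/\beta_c}$. As $t_0\to-\infty$, a
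long window opens after the initial transient, in which $T_B$ far exceeds $T$,
$\kappa$, and $|\epsilon|$. The corrections to Eq.~(\ref{FL}) have a convergent
time integral there, and $\bar n=1/2$. Equation~(\ref{FL}) thus splits into one
factor at each end of the window. The matrix element of $L$ from initial
occupancy $m$ to final occupancy $n$ therefore factorizes,
\begin{equation}
L_{nm}\to\Phi_nA_m .
\label{factor}
\end{equation}
This is the loss of memory. The operator $\Phi_n$ is independent of $t_0$ and
adds $\frac12-n$ electrons to the metal. The operator $A_m$ is the product of
$q^{N(2m-1)}$ and a factor localized near $t_0$ that adds $m-\frac12$
electrons. The phases that these two factors produce on passing a later $W_\pm$
cancel, so $A_m$ commutes with every metal operator at finite times. Unitarity
of $L$ gives, after normalization,
\begin{equation}
\sum_n\Phi_n^\dagger\Phi_n=1,\qquad \Phi_n\Phi_{n'}^\dagger=\delta_{nn'},
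\qquad P_0=\langle\Phi_1^\dagger\Phi_1\rangle .
\label{unitary}
\end{equation}

Changing $\lambda$ to $\mu$ is the same as replacing every $W_\pm(t)$ by
$W_\pm(t+s)$. We write $\Phi_n(s)$ for the translated operator. Insert
Eq.~(\ref{factor}) into Eq.~(\ref{RLL}). The unitary operator
$[\Phi^{(2)}(s)\Phi^{(1)}(0)]^\dagger(R/a)\,\Phi^{(1)}(0)\Phi^{(2)}(s)$ is
built from metal operators at finite times. It also equals an expression in the
$A$'s, which commutes with all such operators. It is therefore a number,
$e^{i\gamma(s)}$, and
\begin{equation}
R\,\Phi^{(1)}(0)\Phi^{(2)}(s)=a\,e^{i\gamma(s)}\,\Phi^{(2)}(s)\Phi^{(1)}(0).
\label{exchange}
\end{equation}
The phase $\gamma$ is independent of $T$ and $\epsilon$, since it can be
evaluated near $t_0$, where both are negligible.

We may thus find $\gamma$ in the limit $\epsilon\to+\infty$, where
Eq.~(\ref{FL}) holds at all times after the transient. The level ends empty,
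and $\Phi_0\propto\exp[i\int\rho\,\varphi\,dt]$ with $\rho=-d\bar n/dt$. The
$|00\rangle$ component of Eq.~(\ref{exchange}) and the commutator of $\varphi$
give
\begin{equation}
\gamma(s)=-2\pi g\!\iint\!dt\,dt'\rho(t)\rho(t')\,{\rm sgn}(s+t'-t)
=-4g\!\int_0^\infty\!\frac{dk}{k}\,|\hat\rho(k)|^2\sin ks ,
\end{equation}
where $\hat\rho(k)=\int\rho\,e^{ikt}dt$. The Bethe-ansatz occupancy
\cite{Bethe,Camacho} is the analytic continuation of the large-$\epsilon$
series
\begin{equation}
\bar n=\frac1{2\sqrt\pi}\sum_{j\ge1}\frac{(-1)^{j+1}}{j!}\,
\frac{\Gamma(\frac12+(1-g)j)}{\Gamma(1-gj)}
\Big(\frac{T_B}{\epsilon}\Big)^{2(1-g)j}.
\end{equation}
Choose the origin of time where $T_B=\epsilon$ and set $p=k/2\kappa$. The
Mellin-Barnes form of this series is
$\hat\rho=\Gamma(1-ip)\,\Gamma(\frac12+i(1-g)p)/[2\sqrt\pi\,\Gamma(1-igp)]$,
as the residues at $p=-ij$ show. It follows that
\begin{equation}
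\gamma(s)=-\int_0^\infty\frac{dk}{k}\,
\frac{\sinh gy\;\sin ks}{\sinh y\,\cosh(1-g)y}.
\end{equation}
We need only two properties of this function. It is analytic for
$|{\rm Im}\,s|<\beta_c$, and it tends exponentially to $\mp\pi g/2$ as
${\rm Re}\,s\to\pm\infty$.

The temperature enters through the overlaps
$G_n(s)=\langle\Phi_n^\dagger(s)\Phi_n(0)\rangle$, which satisfy $G_1(0)=P_0$
and $G_0(0)=1-P_0$. The translation of $W_\pm$ is generated by
$H_{\rm metal}-\epsilon N$, and $\Phi_n$ has charge $\frac12-n$. Cyclicity of
the thermal trace then shows that $G_n$ is analytic for
$-\beta<{\rm Im}\,s<0$, continuous up to the edges, and obeys
\begin{equation}
G_n(s-i\beta)=e^{\beta\epsilon(1/2-n)}\,
\langle\Phi_n(0)\Phi_n^\dagger(s)\rangle .
\end{equation}
Multiply Eq.~(\ref{exchange}) on both sides by $\Phi^{(2)\dagger}(s)$ and use
Eq.~(\ref{unitary}). The diagonal components of the result have the averages
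$aG_n+cG_{1-n}=a\,e^{i\gamma}\langle\Phi_n(0)\Phi_n^\dagger(s)\rangle$.
Combining the two relations gives
\begin{equation}
e^{\beta\epsilon(n-1/2)}\,G_n(s-i\beta)
=e^{-i\gamma(s)}\Big[G_n(s)+\frac ca\,G_{1-n}(s)\Big].
\label{qKZ}
\end{equation}
This is a quantum Knizhnik-Zamolodchikov equation. Closing an exchange relation
with a trace is a method known from lattice models and form factors
\cite{Trace}. Here the step of the equation is set by the surface temperature.

Equation~(\ref{qKZ}) has more than one solution, and positivity selects the
physical one. Each $G_n$ is an autocorrelation function, so
$G_n(s)=\int e^{-i\omega s}dp_n(\omega)$ with a positive measure $p_n$. Let
$\tau_0\ge0$ be the supremum of those $\tau$ for which both integrals converge
at $s=i\tau$. The sum of the two components of Eq.~(\ref{qKZ}) reads
\begin{equation}
G_0(s)+G_1(s)=\frac{a\,e^{i\gamma(s)}}{a+c}
\Big[e^{-\beta\epsilon/2}G_0(s-i\beta)+e^{\beta\epsilon/2}G_1(s-i\beta)\Big].
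\end{equation}
Since $a+c=2\sinh(\kappa s/2+i\pi g)\cosh(\kappa s/2)$, the right side is
analytic for $0<{\rm Im}\,s<\min(\beta_c,\tau_0+\beta)$. It joins the left side
continuously on the real axis. If $\tau_0<\beta_c$, it would continue $G_0+G_1$
analytically through $s=i\tau_0$. That is impossible, because the Laplace
transform of a positive measure is singular at the real point of its boundary
of convergence \cite{Widder}. Hence both $G_n$ are analytic for
$-\beta<{\rm Im}\,s<\beta_c$ and bounded on closed substrips.

We next construct a comparison solution, adapting the integrals of Jimbo and
Miwa \cite{JM}. Let $S(z)$ be the double sine function with periods $\beta$ and
$\pi/\kappa$. Its zeros lie at $z=-j\beta-j'\pi/\kappa$ with integers
$j,j'\ge0$, and it satisfies \cite{JM}
\begin{equation}
\frac{S(z)}{S(z+\beta)}=2\sin\kappa z,\qquad
\frac{S(z)}{S(z+\pi/\kappa)}=2\sin\pi Tz,\qquad
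S(z)\,S(\beta+\pi/\kappa-z)=1 .
\label{S}
\end{equation}
For real $z$ and $|x|\to\infty$,
$|S(z+ix)|\sim e^{(\kappa+\pi T-2\kappa Tz)|x|/2}$. For
$0<z<\beta+\pi/\kappa$,
\begin{equation}
\ln\frac{S(z+ix)S(z-ix)}{S(z)^2}=\int_0^\infty\frac{dk}{k}(1-\cos kx)\,
\frac{\sinh[(\beta+\pi/\kappa-2z)k/2]}{\sinh(\beta k/2)\,\sinh y}.
\label{logS}
\end{equation}
Define
\begin{equation}
\psi(x)=\frac1{S(ix)S(\beta_c-ix)},\qquad
\xi(x)=\psi(x)\sinh\kappa x=\frac1{2i\,S(\beta+ix)S(\beta_c-ix)} .
\end{equation}
The function $\psi$ is analytic for $-\beta_c<{\rm Im}\,x<0$, and $\xi$ is
analytic for $-\beta_c<{\rm Im}\,x<\beta$. Both decay exponentially along
horizontal lines, and Eq.~(\ref{S}) gives
$\xi(x+i\beta)=\psi(x)\sinh(\kappa x-i\pi g)$. Now set
\begin{equation}
u_1(s)=\int dx\,e^{i\epsilon x}\,\xi(x)\,\psi(-x-s),\qquad
u_0(s)=\int dx\,e^{i\epsilon x}\,\psi(x)\,\xi(-x-s),
\end{equation}
on horizontal contours that keep both factors inside their strips. Such
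contours exist for $-\beta<{\rm Im}\,s<2\beta_c$. The $u_n$ are analytic there
and bounded on closed substrips.

For $0<{\rm Im}\,s<\beta_c$, the four quantities $u_1(s)$, $u_0(s)$,
$e^{\beta\epsilon}u_1(s-i\beta)$, and $u_0(s-i\beta)$ are integrals of
$e^{i\epsilon x}\psi(x)\psi(-x-s)$ along a common contour, after the shift
$x\to x+i\beta$ in the third. Their respective extra factors are
$\sinh\kappa x$, $-\sinh\kappa(x+s)$, $\sinh(\kappa x-i\pi g)$, and
$-\sinh(\kappa x+\kappa s+i\pi g)$. The identities
\begin{align}
a\sinh\kappa x-c\sinh\kappa(x+s)&=b\sinh(\kappa x-i\pi g),\nonumber\\
a\sinh\kappa(x+s)-c\sinh\kappa x&=b\sinh(\kappa x+\kappa s+i\pi g)
\end{align}
then give
\begin{equation}
e^{\beta\epsilon n}\,u_n(s-i\beta)=\frac ab\Big[u_n(s)+\frac ca\,u_{1-n}(s)\Big].
\label{ueq}
\end{equation}

To show that $G$ is parallel to $u$, consider $D=G_1u_0-G_0u_1$. From
Eqs.~(\ref{qKZ}) and (\ref{ueq}) and $a^2-c^2=b\sinh(\kappa s+2i\pi g)$,
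\begin{equation}
D(s-i\beta)=M(s)D(s),\qquad
M(s)=e^{-\beta\epsilon/2-i\gamma(s)}\,
\frac{\sinh(\kappa s+2i\pi g)}{\sinh(\kappa s+i\pi g)} .
\end{equation}
Choose a line ${\rm Im}\,s=\tau$ with $\beta_*<\tau<\beta_c$, so that
$\kappa\tau+\pi g<\pi<\kappa\tau+2\pi g$. On this line $M$ has no zeros or
poles. Let $\Theta_\pm$ be the limits of a continuous branch of $\arg M$ as
${\rm Re}\,s\to\pm\infty$. The ratio of hyperbolic sines contributes
$2\pi g-2\pi$ to $\Theta_+-\Theta_-$, and $e^{-i\gamma}$ contributes $\pi g$.
Thus $\Theta_+-\Theta_-=3\pi g-2\pi<0$. In the strip
$\tau-\beta<{\rm Im}\,s<\tau$, pick a point $s_0$ and define
\begin{equation}
F(s)=\exp\Big\{\frac{T}{2i}\int_{{\rm Im}\,t=\tau}\!dt\,\ln M(t)\,
[\coth\pi T(t-s)-\coth\pi T(t-s_0)]\Big\}.
\end{equation}
This function has no zeros and satisfies $F(s-i\beta)=M(s)F(s)$ on the line, by
the Plemelj formula. As ${\rm Re}\,s\to\pm\infty$, its modulus is comparable to
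$e^{-T\Theta_\pm{\rm Re}\,s}$. The ratio $D/F$ therefore extends to an entire
function of period $i\beta$, which is a Laurent series in $e^{2\pi Ts}$.
Because $D$ is bounded in the strip, a nonzero term $e^{2\pi jTs}$ would
require $\Theta_-\le2\pi j\le\Theta_+$. No such $j$ exists, so $D=0$.

At $s=0$ we conclude that $P_0=u_1(0)/[u_0(0)+u_1(0)]$. Equation~(\ref{S})
gives $S(ix)S(-ix)=4\sinh\kappa x\,\sinh\pi Tx$, so
\begin{equation}
\xi(x)\psi(-x)=-\psi(x)\xi(-x)=\frac{\chi(x)}{4S(\beta_c)^2\sinh\pi Tx},
\qquad
\chi(x)=\frac{S(\beta_c)^2}{S(\beta_c+ix)S(\beta_c-ix)} .
\end{equation}
The contour for $u_1(0)$ passes above the pole at $x=0$, and the one for
$u_0(0)$ passes below it. Their sum is the residue term
$-i/[2TS(\beta_c)^2]$, which is nonzero. Hence
\begin{equation}
P_0=\frac{iT}{2}\int_{-\infty+i0}^{\infty+i0}\!dx\,
\frac{e^{i\epsilon x}\,\chi(x)}{\sinh\pi Tx},
\label{contour}
\end{equation}
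where, by Eq.~(\ref{logS}),
\begin{equation}
\ln\chi(x)=-\int_0^\infty\frac{dk}{k}(1-\cos kx)\,
\frac{\sinh[(\beta-\beta_*)k/2]}{\sinh(\beta k/2)\,\sinh y}.
\label{chi}
\end{equation}
Separating the half residue at $x=0$ gives the first part of Eq.~(\ref{main}),
with $C=\chi C_f$ and $C_f=\pi Tx/\sinh\pi Tx$. The factor $C_f$ has the
exponential form of Eq.~(\ref{main}) with $\nu=2/[k(e^{\beta k}-1)]$. Adding
this weight to the one in Eq.~(\ref{chi}) yields Eq.~(\ref{nu}).

The stated properties follow from a probabilistic reading of Eq.~(\ref{main}).
Since $\nu>0$, $C$ is the characteristic function of a symmetric random energy
$X$, and $P_0={\rm Prob}(X>\epsilon)$. Increasing $\nu$ adds to $X$ an
independent symmetric variable $Z$. Moreover, $\nu$ decreases with $k$. This is
evident for its first term. The second term is the product of the decreasing
function $2k/(e^{\beta k}-1)$ and $(1-r)/k^2$, where
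\begin{equation}
r=\frac{\sinh(1-2g)y}{\sinh y}
=(1-2g)\prod_{j\ge1}\frac{\pi^2j^2+(1-2g)^2y^2}{\pi^2j^2+y^2}.
\end{equation}
Each factor is positive, decreasing, and convex in $y^2$, so $r$ is too. Thus
$1-r$ is concave in $k^2$ and positive at $k=0$, and $(1-r)/k^2$ decreases. A
decreasing $\nu$ implies that the density $w$ of $X$ is unimodal \cite{Sato}.
Since $C$ decays exponentially, $w$ is also analytic, and so it decreases
strictly away from zero. For $\epsilon>0$ and nonzero $Z$ we then have
\begin{equation}
{\rm Prob}(X+Z>\epsilon)-{\rm Prob}(X>\epsilon)
=\frac12\Big\langle\int_0^{|Z|}\!dt\,[w(\epsilon-t)-w(\epsilon+t)]\Big\rangle>0 .
\label{peak}
\end{equation}

Raising $T$ increases $\nu$ at every $k$, so Eq.~(\ref{peak}) proves that $P_0$
increases strictly with $T$. The variable with characteristic function $C_f$ is
also symmetric and unimodal, and it exceeds $\epsilon$ with probability $f$. By
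Eq.~(\ref{chi}), the weight for $C$ is smaller than, equal to, or larger than
the weight for $C_f$ according to the sign of $\beta-\beta_*$. Together with
Eq.~(\ref{peak}), this proves Eq.~(\ref{order}). The limits of small and large
$\kappa$ follow from $C\to C_f$ and $C\to0$, with the bound $C\le C_f^{2g}$.

As $T\to0$ only the first term of $\nu$ remains. Expanding it in powers of
$e^{-2y}$ gives
\begin{equation}
C(x)=\prod_{j\ge0}\Big[1+\frac{(\kappa x/\pi)^2}{(j+1-g)^2}\Big]^{-1}
=\frac{|\Gamma(1-g+i\kappa x/\pi)|^2}{\Gamma(1-g)^2}.
\end{equation}
This is the characteristic function of $(\kappa/\pi)\ln[B/(1-B)]$, where $B$
has a beta distribution with both parameters equal to $1-g$.
Equation~(\ref{zero}) follows. For large $\epsilon$, Eq.~(\ref{contour}) is
governed by the lowest pole above the contour, which lies at $x=i\beta_c$ for
$T<T_c$ and at $x=i\beta$ for $T>T_c$. The latter contributes
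$\chi(i\beta)e^{-\beta\epsilon}$. By Eq.~(\ref{S}),
$\chi(i\beta)=\sin\kappa\beta_c/\sin\kappa(\beta_c-\beta)$, which is the
prefactor in Eq.~(\ref{thermal}).

Three independent calculations test the solution. First, at $g=1/2$
Eq.~(\ref{S}) gives $\chi=1/\cosh\kappa x$. Then $P_0$ is the Fermi function
convolved with $1/[2\kappa\cosh(\pi\omega/2\kappa)]$, which is the
independent-electron result \cite{Brako}. Second, as $g\to0$ we find
$C=\kappa x/\sinh\kappa x$ and $P_0=1/(1+e^{\pi\epsilon/\kappa})$. This is
Demkov's result for an isolated two-state system that starts in its lower state
\cite{Demkov}.

The third test applies at every $g$. For $\epsilon\gg T,\kappa$ the charge
freezes while $T_B\ll\epsilon$, so the self-energies may be calculated to
second order. For the neutral and ionic states they are
$-i\lambda^2e^{-2\kappa t}\int_0^\infty dt'\,e^{\pm i\epsilon t'}(it')^{-2g}$.
Their difference is $\frac12\Delta(\cot\pi g-i)$, with a width
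$\Delta\propto e^{-2\kappa t}$. An excitation of energy $\epsilon+\omega$
therefore leaves the projectile neutral with probability density
\begin{equation}
\Big|\int dt\,\sqrt{\frac{\Delta}{2\pi}}\;
e^{-i\omega t-(1+i\cot\pi g)\Delta/4\kappa}\Big|^2
=\frac{\sin\pi g}{2\kappa}\,
\frac{e^{\pi(1-2g)\omega/2\kappa}}{\cosh(\pi\omega/2\kappa)} .
\end{equation}
The integral of this density against $e^{-\beta(\epsilon+\omega)}$ converges
precisely for $T>T_c$, and it equals Eq.~(\ref{thermal}). This calculation also
explains the dip in Eq.~(\ref{order}). Screening raises the level by
$\frac12\Delta\cot\pi g$, and the charge freezes when $\Delta\sim\kappa$.

In summary, Eqs.~(\ref{main}) and (\ref{nu}) extend the theory of thermally
enhanced neutralization to electrons that screen the projectile, for all
temperatures, velocities, and energies of a fixed level. The image shift, the
parallel velocity, and the spin degeneracy of the level are not included. To
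describe Na-Cu(001), $\epsilon$ and $g$ would have to be read as their values
at the freezing distance, which is a further approximation, and we have not
fitted the data. The non-monotonic velocity dependence found here is thus a
mechanism additional to the one identified in Ref.~\cite{Sosolik}. Screening
changes both the exponent and the crossover temperature without any spin
correlations, so it should be allowed for before a departure from
independent-electron behavior is attributed to the Kondo effect.

\end{document}
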